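\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[most]{tcolorbox}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SC}{\textsc{$k$-Shrinking to Connectivity}}

\title{Shrinking Disks While Retaining Connectivity in Time $2^{\Oh(\sqrt{k})}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \SC\ we are given $n$ unit disks in the plane and must shrink at least $k$ of them to radius $\alpha$ without disconnecting their intersection graph. Fomin, Golovach, Inamdar, Saurabh and Zehavi (ITCS 2025) solved this problem in time $(k/\alpha)^{\Oh(\alpha^{-2}k^{3/4})}\cdot n^{\Oh(1)}$, and asked whether it has a polynomial kernel and an approximation scheme.

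We give a deterministic algorithm with running time $2^{\Oh(\sqrt{k})}\cdot n^{\Oh(1)}$. The bound does not depend on $\alpha$. It holds for $\alpha=0$, and even when every disk has its own target radius. We also answer both questions, with a polynomial kernel and a $(1-\eps)$-approximation in time $2^{\Oh(1/\eps)}\cdot n^{\Oh(1)}$. For every fixed $\alpha<1$, the exponent $1/2$ is optimal under the Satisfiability Hypothesis of Stearns and Hunt, and a running time of $2^{o(\sqrt{k})}\cdot n^{\Oh(1)}$ would solve \textsc{Subset Sum} on $m$ integers of $\Oh(m)$ bits in time $2^{o(m)}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{graph modification problem} asks whether a prescribed number $k$ of operations can bring a graph into a given class. When the graph is the intersection graph of geometric objects, it is natural to let the operations act on the objects. Fomin, Golovach, Inamdar, Saurabh and Zehavi~\cite{FGISZ} began the parameterized study of one such operation, the \emph{scaling} of disks. Their motivation comes from wireless networks, where a disk is the range of a transmitter and shrinking it saves energy.

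A main result of~\cite{FGISZ} concerns the task of shrinking at least $k$ unit disks to radius $\alpha$ while the network stays connected. Their Theorem~3 solves it in time
\begin{equation}\label{eq:old}
(k/\alpha)^{\Oh(\alpha^{-2}\,k^{3/4})}\cdot n^{\Oh(1)}.
\end{equation}
For constant $\alpha>0$ this is subexponential in $k$, but the exponent is $3/4$ rather than the $1/2$ familiar from planar problems. Moreover, the bound ceases to be subexponential when $\alpha\le k^{-1/8}$, and it says nothing for $\alpha=0$.

\begin{tcolorbox}[colback=gray!5!white,colframe=gray!75!black]
What is the right dependence on $k$, and is any dependence on $\alpha$ necessary?
\end{tcolorbox}

We show that $2^{\Oh(\sqrt k)}$ suffices for all $\alpha$ at once, and we give matching conditional lower bounds.

\subsection{Earlier Work}

The algorithm behind~\eqref{eq:old} branches on large cliques and then uses a geometric form of bidimensionality. The same paper proves NP-hardness for rational $0<\alpha<1$, and leaves open the existence of a (partial) polynomial kernel and of approximation schemes. Depian and Sommer~\cite{DS} extended the model to radii chosen from an interval. They studied cluster graphs and complete graphs as targets, and proved that \emph{expanding} $k$ disks to achieve connectivity is W[1]-hard. To our knowledge, \eqref{eq:old} is the best previous bound for the shrinking problem.

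\paragraph{Techniques that we borrow.}
De Berg, Bodlaender, Kisfaludi-Bak, Marx and van der Zanden~\cite{BBKMZ} solve many problems on unit disk graphs in time $2^{\Oh(\sqrt n)}$. From them we take the idea of giving a clique a weight logarithmic in its size when only $\Oh(1)$ of its vertices need to be selected. Our treatment of long paths is in the spirit of the kernels for \textsc{Max Leaf Spanning Tree}~\cite{EFLR}. Lemma~\ref{lem:area} is a length--area argument of the kind used for circle packings~\cite{RS}. We use Djidjev's separator theorem~\cite{Djidjev} and the rank-based approach of Bodlaender, Cygan, Kratsch and Nederlof~\cite{BCKN} as black boxes. The approximation scheme follows the pattern of Lipton and Tarjan~\cite{LT}. Our reduction routes connectivity through the faces of a plane graph, as Garey and Johnson~\cite{GJ} did for \textsc{Connected Vertex Cover}.

\subsection{Problem Definition}

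Let $P$ be a set of $n$ points in the plane and let $\alpha\colon P\to[0,1]$. For $S\subseteq P$, put $r_S(p)=\alpha(p)$ if $p\in S$, and $r_S(p)=1$ otherwise. Let $G_S$ be the intersection graph of the corresponding closed disks. That is, distinct $p,q\in P$ are adjacent in $G_S$ if and only if $|pq|\le r_S(p)+r_S(q)$. We write $G=G_\emptyset$ for the original unit disk graph.

\begin{tcolorbox}[colback=white,colframe=gray!75!black]
\SC
\begin{description}
\item[Input:] A set $P\subset\mathbb{R}^2$ of $n$ points, a set $A\subseteq P$ of points whose disks may be shrunk, target radii $\alpha\colon P\to[0,1]$, and an integer $k\ge0$.
\item[Task:] Decide whether some $S\subseteq A$ with $|S|\ge k$ has $G_S$ connected.
\end{description}
\end{tcolorbox}

The problem defined in~\cite{FGISZ} is the case where $A=P$ and $\alpha$ is a constant function. We call it the \emph{uniform} case. Our algorithms handle the general case, and our lower bounds hold in the uniform case. A \emph{solution} is any set $S\subseteq A$ with $G_S$ connected, and $\opt$ is the largest size of a solution.

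\section{Overview of the Technical Results}\label{sec:overview}

Table~\ref{tab} compares our results with those of~\cite{FGISZ}. All constants hidden in $\Oh(\cdot)$ are absolute. In particular, none depends on $\alpha$.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
Type of result & Fomin et al.~\cite{FGISZ} & This paper\\\hline
Exact algorithm & $(k/\alpha)^{\Oh(\alpha^{-2}k^{3/4})}\cdot n^{\Oh(1)}$ & $2^{\Oh(\sqrt k)}\cdot n^{\Oh(1)}$ (Thm.~\ref{thm:main})\\\hline
Kernelization & open & polynomial kernel (Thm.~\ref{thm:kernel})\\\hline
Approximation & open & $1-\eps$ in time $2^{\Oh(1/\eps)}\cdot n^{\Oh(1)}$ (Thm.~\ref{thm:eptas})\\\hline
Hardness & NP-hard & linear reduction from \textsc{Planar 3-SAT} (Thm.~\ref{thm:lower})\\\hline
\end{tabular}
\caption{Results for \SC.}\label{tab}
\end{table}

\subsection{Subexponential FPT Algorithm}

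\begin{theorem}\label{thm:main}
\SC\ can be solved deterministically in time $2^{\Oh(\sqrt k)}\cdot n^{\Oh(1)}$.
\end{theorem}

The algorithm neither branches on cliques nor looks for grid minors. It first confines the solution to a set $X$ of $\Oh(k)$ \emph{candidates} (Theorem~\ref{thm:kernel} below). An exchange argument then shows that an optimal solution leaves only $\Oh(1)$ candidates unshrunk in each cell of a fine grid. A cell with $m$ candidates therefore has only $m^{\Oh(1)}$ relevant states.

For small $\alpha$ this is not enough. Many disjoint chains of shrunken disks can run through one cell, and a dynamic program has to remember how each of them is connected. The key observation is that the disks on these chains are themselves candidates, and that $t$ disjoint chains of constant length need $\Omega(t^2)$ disks. So a cell with $m$ candidates nearby carries $\Oh(\sqrt{m+1})$ bits of information. This is exactly what a planar separator theorem with vertex costs can absorb.

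\subsection{Polynomial Kernel and Approximation Scheme}

\begin{theorem}\label{thm:kernel}
If $G$ is connected, one can compute in polynomial time a solution $S_0$ and a set $X\subseteq A$ such that $|X|=\Oh(|S_0|)$ and $X$ contains a solution of size $\opt$. Consequently, \SC\ has a compression into a labelled graph with $\Oh(k)$ vertices and $\Oh(k^2)$ bits, and it has a polynomial kernel.
\end{theorem}

The set $S_0$ is a suitable inclusion-maximal solution. Every shrinkable disk that is far from $S_0$ turns out to lie on a tree with $\Oh(|S_0|)$ leaves, and on each unbranched path of this tree six disks suffice. Since $|X|=\Oh(\opt)$, we can also afford to delete a few separators entirely, which gives the next result.

\begin{theorem}\label{thm:eptas}
If $G$ is connected, then for every $0<\eps<1$ a solution of size at least $(1-\eps)\opt$ can be computed in time $2^{\Oh(1/\eps)}\cdot n^{\Oh(1)}$.
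\end{theorem}

\subsection{Lower Bounds}

The \emph{size} of a formula is its number of variables plus its number of clauses.

\begin{theorem}\label{thm:lower}
There is a polynomial-time algorithm that maps a planar 3-CNF formula $\varphi$ of size $N$ to a set $P$ of rational points and an integer $k=\Oh(N)$ with the following property. For every $\alpha\in[0,1)$, the uniform instance $(P,\alpha,k)$ is a yes-instance if and only if $\varphi$ is satisfiable.
\end{theorem}

Such a reduction would traditionally be combined with the Exponential Time Hypothesis. Refutations of that hypothesis have recently been announced (see~\cite{OpenAI} and the account in~\cite{KPSXZ}), so we do not rely on it. We use instead the \emph{Satisfiability Hypothesis} (SH) of Stearns and Hunt~\cite{SH}, recently revisited in~\cite{MIT}. We need it in the following form: for no $\eps>0$ can \textsc{3-SAT} on formulas of size $s$ be solved in time $2^{\Oh(s^{1-\eps})}$.

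\begin{corollary}\label{cor:lower}
Fix a rational $\alpha\in[0,1)$ and consider the uniform case.
\begin{enumerate}
\item Assuming SH, there is no algorithm with running time $2^{\Oh(k^{1/2-\eps})}\cdot n^{\Oh(1)}$ for any $\eps>0$.
\item An algorithm with running time $2^{o(\sqrt k)}\cdot n^{\Oh(1)}$ would solve \textsc{Planar 3-SAT} in time $2^{o(\sqrt N)}$, and \textsc{Subset Sum} on $m$ integers of $\Oh(m)$ bits in time $2^{o(m)}$.
\end{enumerate}
\end{corollary}

We know of no algorithm achieving either bound in the second item. For $\alpha=1$ the problem is trivial.

\section{Outline}

Section~\ref{sec:prelim} fixes notation and states the tools we use. Theorems~\ref{thm:kernel}, \ref{thm:main}, \ref{thm:eptas} and~\ref{thm:lower} are proved in Sections~\ref{sec:kernel}, \ref{sec:fpt}, \ref{sec:eptas} and~\ref{sec:lower}, respectively. Section~\ref{sec:lower} is independent of the algorithmic sections. Section~\ref{sec:conclusion} lists open questions.

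\section{Preliminaries}\label{sec:prelim}

We refer to~\cite{book} for parameterized complexity and tree decompositions. If the vertices of a graph have weights, the \emph{weight} of a tree decomposition is the largest total weight of a bag. As in~\cite{FGISZ}, the algorithms are stated for the Real RAM. On rational inputs they have the same time bounds in the bit model, up to a factor polynomial in the input length. The lower bounds concern rational inputs and the bit model.

If $S'\subseteq S$, then $G_S$ is a subgraph of $G_{S'}$. Hence \emph{every subset of a solution is a solution}. If $G$ is disconnected there is no solution at all, so in Sections~\ref{sec:prelim}--\ref{sec:eptas} we assume that $G$ is connected.

\paragraph{Cells.}
We overlay a grid of square \emph{cells} of side $1/2$. We translate it so that no point of $P$ lies on a grid line and no grid vertex lies on a segment between two points of $P$.\footnote{Since $P$ has diameter at most $2n$, the bad translation vectors in $[0,1]^2$ lie on polynomially many lines. Each line meets the parabola $\{(t,t^2)\}$ at most twice, so it suffices to try polynomially many rational values of $t$.} For cells $C,C'$, let $d(C,C')$ be the larger of the differences of their row indices and of their column indices. We use two facts repeatedly.
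\begin{itemize}
\item Points at distance at most an integer $t$ lie in cells with $d(C,C')\le 2t$. In particular, a point and all its neighbors in $G$ lie in at most $81$ cells.
\item A cell has diameter less than $1$. So a point $p\notin S$ is adjacent in $G_S$ to every other point of its cell, whatever $\alpha$ is.
\end{itemize}

\paragraph{The backbone.}
Choose one point of $P$ in each nonempty cell. For each pair of cells joined by an edge of $G$, choose one such edge and call it a \emph{link}. Let $B$ consist of the chosen points and the ends of all links. For a nonempty cell $C$, let $B_C$ consist of the point chosen in $C$ and both ends of every link incident with $C$. Then $|B\cap C|\le81$ and $|B_C|\le161$.

\begin{lemma}\label{lem:backbone}
\emph{(a)} The set $A\setminus B$ is a solution.
\emph{(b)} If $S$ is a solution, $C$ is a nonempty cell and $X_C\subseteq A\cap C$, then $(S\cup X_C)\setminus B_C$ is a solution.
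\end{lemma}
\begin{proof}
(a) In $G_{A\setminus B}$, each nonempty cell has an unshrunk point and so induces a connected graph. All links are present, and $G$ is connected.

(b) Let $S'=(S\cup X_C)\setminus B_C$. In $G_{S'}$, the cell $C$ and each cell linked to $C$ have an unshrunk point, and the links incident with $C$ are present. So all points of these cells lie in one component of $G_{S'}$. An edge of $G_S$ that is missing from $G_{S'}$ has an end in $C$, and hence has both ends in this component. Thus $G_{S'}$ is connected.
\end{proof}

\paragraph{Separators and representative partitions.}
For a graph $\Gamma$ with positive vertex costs $w$, let $\Phi(\Gamma)=\sum_{v\in V(\Gamma)}w(v)^2$. The following is Djidjev's theorem, with the balance measured by $w^2$.

\begin{proposition}[\cite{Djidjev}]\label{prop:sep}
Given a planar graph $\Gamma$ with positive vertex costs $w$, one can find in polynomial time a set $\Sigma\subseteq V(\Gamma)$ with $w(\Sigma)=\Oh(\sqrt{\Phi(\Gamma)})$ such that every component $\Gamma'$ of $\Gamma-\Sigma$ has $\Phi(\Gamma')\le\frac23\Phi(\Gamma)$.
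\end{proposition}

Two partitions of a set \emph{fit} if their finest common coarsening has a single block.

\begin{proposition}[\cite{BCKN}]\label{prop:rank}
Given a family $\mathcal A$ of partitions of a $b$-element set, each with a nonnegative integer cost, one can compute with $|\mathcal A|^{\Oh(1)}\cdot2^{\Oh(b)}$ operations a subfamily $\mathcal A'$ of size at most $2^b$ with the following property. Whenever a member of $\mathcal A$ fits a partition $\pi'$, some member of $\mathcal A'$ of no larger cost fits $\pi'$.
\end{proposition}

\section{A Polynomial Kernel}\label{sec:kernel}

In this section we prove Theorem~\ref{thm:kernel}. Starting from the solution $A\setminus B$, add points greedily to obtain an inclusion-maximal solution $S_0$. Each cell contains at most $81$ points of $A\setminus S_0$. Let $s=|S_0|$ and $H=G_{S_0}$. If $s=0$, then $\opt=0$ and we take $X=\emptyset$. Assume that $s\ge1$.

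\medskip\noindent\textbf{Terminals.}
Let $N_0$ be the set of points within distance $2$ of $S_0$, including $S_0$ itself. It meets at most $81s$ cells. Every edge of $G$ that is missing from $H$ has both ends in $N_0$.

The set $R\subseteq N_0$ of \emph{terminals} consists of $N_0\cap A$ together with one point of $N_0\setminus A$ from each cell that has one. Then $|R|\le s+82\cdot81s=\Oh(s)$. Give each $x\in N_0$ a \emph{proxy} in $R$. If $x\in A$, it is $x$ itself. Otherwise it is the terminal outside $A$ in the cell of $x$. For every $S\subseteq A$, a point and its proxy lie in the same component of $G_S$.

Let
\[
Y=\{y\in A\setminus R:\ \{y\}\text{ is a solution}\}.
\]
Every solution is contained in $(A\cap R)\cup Y$, and $Y\cap N_0=\emptyset$. For $y\in Y$, let $E_y=E(G)\setminus E(G_{\{y\}})$ be the set of edges lost when $y$ alone is shrunk. All these edges are incident with $y$. Since $y$ has no neighbor in $S_0$, we have $H-E_y=G_{S_0\cup\{y\}}$.

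\begin{lemma}\label{lem:critical}
For each $y\in Y$, the graph $H-E_y$ is disconnected, and each of its components contains a terminal.
\end{lemma}
\begin{proof}
It is disconnected because $S_0$ is maximal. Since $G-E_y$ is connected, every component of $H-E_y$ is left by an edge of $G$ that is missing from $H$. So the component contains a point of $N_0$, and hence the proxy of that point.
\end{proof}

\noindent\textbf{Threads.}
Let $T$ be an inclusion-minimal subtree of $H$ containing $R$. All its leaves are terminals. By Lemma~\ref{lem:critical}, $T$ contains an edge of $E_y$ for each $y\in Y$. Hence $Y\subseteq V(T)$.

Let $R^+$ consist of $R$ and the vertices of degree at least $3$ in $T$, so that $|R^+|\le2|R|$. The tree $T$ splits into fewer than $2|R|$ paths whose ends are in $R^+$ and whose interior vertices are not. We call these paths \emph{threads}.

\begin{lemma}\label{lem:thread}
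Let $Y_\tau$ be the set of points of $Y$ in the interior of a thread $\tau$. One can compute in polynomial time a set $X_\tau\subseteq Y_\tau$ of size at most $6$ such that for every solution $S$ there is a solution $S'$ with
\[
|S'|\ge|S|,\qquad S'\setminus Y_\tau=S\setminus Y_\tau,\qquad S'\cap Y_\tau\subseteq X_\tau .
\]
\end{lemma}
\begin{proof}
List $Y_\tau$ as $y_1,\dots,y_t$ in order along $\tau$. If $t\le4$, take $X_\tau=Y_\tau$. Assume that $t\ge5$. Deleting the interior of $\tau$ splits $T$ into two subtrees, $T_1$ on the side of $y_1$ and $T_2$ on the side of $y_t$. Together they contain all terminals.

For $y\in Y_\tau$, both subtrees survive in $H-E_y$. By Lemma~\ref{lem:critical}, this graph has exactly two components, with vertex sets $V_1(y)\supseteq V(T_1)$ and $V_2(y)\supseteq V(T_2)$. The part of $\tau$ strictly before $y$ lies in $V_1(y)$, and the part strictly after $y$ lies in $V_2(y)$. For $i<j$, put $W_{ij}=V_2(y_i)\cap V_1(y_j)$.

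\begin{claim}\label{cl:W}
For $i<j$ the following hold.
\begin{enumerate}
\item $W_{ij}\cap N_0=\emptyset$.
\item Every edge of $G$ with exactly one end in $W_{ij}$ belongs to $E_{y_i}\cup E_{y_j}$.
\item $(W_{ij}\cap Y)\setminus\{y_i,y_j\}=\{y_{i+1},\dots,y_{j-1}\}$.
\end{enumerate}
\end{claim}
\begin{proof}
A point of $N_0$ lies in $V_1(y_i)$ if its proxy is in $T_1$, and in $V_2(y_j)$ if its proxy is in $T_2$. This gives the first item. Consequently, an edge of $G$ leaving $W_{ij}$ is an edge of $H$. It leaves $V_2(y_i)$ or $V_1(y_j)$, which gives the second item. For the third, recall that $Y\subseteq V(T)$. The vertices of $\tau$ strictly between $y_i$ and $y_j$ lie in $W_{ij}$. Every other vertex of $T$, apart from $y_i$ and $y_j$, is joined to $T_1$ in $T-y_i$ or to $T_2$ in $T-y_j$. So it lies in $V_1(y_i)\cup V_2(y_j)$.
\end{proof}

If a solution $S$ contained $y_i$ and $y_j$ with $j\ge i+2$, then $W_{ij}$ would be a nonempty proper subset of $P$ left by no edge of $G_S$. Hence \emph{a solution contains at most two points of $Y_\tau$, and if two, they are consecutive}. We can therefore compute a largest solution $M\subseteq\{y_2,\dots,y_{t-1}\}$. Put
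\[
X_\tau=\{y_1,y_2,y_{t-1},y_t\}\cup M.
\]

Let $S$ be a solution. If $S\cap Y_\tau\subseteq X_\tau$, take $S'=S$. Otherwise $S$ contains some $y_j$ with $3\le j\le t-2$, and therefore $y_1,y_t\notin S$. Let
\[
W=W_{1t}\setminus\{y_1,y_t\},\qquad \overline W=W\cup\{y_1,y_t\},\qquad S'=(S\setminus W)\cup M.
\]
By Claim~\ref{cl:W}, the only neighbors of $W$ in $G$ outside $W$ are $y_1$ and $y_t$. The claim also gives $M\subseteq W$ and $S\cap W=S\cap Y_\tau\subseteq\{y_2,\dots,y_{t-1}\}$. As $S\cap W$ is a solution, $|M|\ge|S\cap W|$, so $|S'|\ge|S|$. It remains to show that $G_{S'}$ is connected.

Since $\overline W$ avoids $N_0$ and $y_j\in S$, the graph $G_S[\overline W]$ is a subgraph of $H-E_{y_j}$. In the latter graph $y_1$ and $y_t$ lie in different components. So no path of $G_S$ with both ends outside $W$ passes through $W$. It follows that $G_S-W$, which equals $G_{S'}-W$, is connected.

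Since $G_M$ is connected, every point of $W$ is joined to $y_1$ or $y_t$ in $G_M[\overline W]$. Finally, $G_M[\overline W]=G_{S'}[\overline W]$, because $S'\cap\overline W=M$. Hence $G_{S'}$ is connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Let $X=(A\cap R^+)\cup\bigcup_\tau X_\tau$. Then $|X|\le14|R|=\Oh(s)$. Every solution lies in $(A\cap R^+)\cup\bigcup_\tau Y_\tau$, and the sets $Y_\tau$ are pairwise disjoint. Applying Lemma~\ref{lem:thread} to one thread after another turns a maximum solution into a maximum solution inside $X$.

For the compression, answer yes if $s\ge k$, and answer no if $s=0<k$. Otherwise $1\le|X|=\Oh(k)$. Contract each component of $G-X$ to a single vertex, which is never shrunk. Each such component has a point within distance $2$ of $X$, and different components use different cells. So there are at most $81|X|$ of them. Label each pair of vertices of the contracted graph with the combinations of ``shrunk'' and ``unshrunk'' under which the pair is adjacent. These $\Oh(k^2)$ bits determine which subsets of $X$ are solutions.

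The resulting problem on labelled graphs is in NP. \textsc{Planar 3-SAT} is NP-complete~\cite{Lichtenstein}, so Theorem~\ref{thm:lower} reduces the labelled instance in polynomial time to a uniform instance of \SC, with any prescribed rational $\alpha<1$. This instance has bit length $k^{\Oh(1)}$.
\end{proof}

\section{Subexponential FPT Algorithm}\label{sec:fpt}

Throughout this section, $X\subseteq A$ is a nonempty set of \emph{candidates}. We show how to find a largest solution inside $X$ in time $2^{\Oh(\sqrt{|X|})}\cdot n^{\Oh(1)}$.

\subsection{Cells and Clusters}

Let $\cC$ be the set of cells that meet $X$. For $C\in\cC$, let $X_C=X\cap C$ and fix a point $p_C\in X_C$. We describe a set $S\subseteq X$ by its complement $U=X\setminus S$, and we call $U_C=U\cap C$ the \emph{state} of $C$. A state is \emph{light} if it has at most $161$ points. A cell has at most $(|X_C|+1)^{161}$ light states.

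\begin{lemma}\label{lem:light}
If $S$ is a largest solution inside $X$, then the state of every cell is light.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:backbone}(b), $(S\cup X_C)\setminus B_C$ is a solution inside $X$. Its size is at least $|S|+|U_C|-161$.
\end{proof}

A \emph{cluster} is the vertex set of a component of $G_X$, the graph in which all candidates are shrunk. Write $\rho=r_X$ for the radii in this graph. Every cluster has a point within distance $2$ of $X$, because $G$ is connected and every edge of $G$ missing from $G_X$ has an end in $X$.

For $U\subseteq X$, define a graph $J_U$ whose vertices are the clusters and the cells of $\cC$. It has the following edges.
\begin{itemize}
\item Distinct cells $C,C'$ are adjacent if $|uu'|\le2$ for some $u\in U_C$ and $u'\in U_{C'}$.
\item A cell $C$ with $U_C\ne\emptyset$ is adjacent to a cluster $K$ if $|uq|\le1+\rho(q)$ for some $u\in U_C$ and $q\in K$.
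\item A cell $C$ with $U_C=\emptyset$ is adjacent only to the cluster containing $p_C$.
\end{itemize}
No two clusters are adjacent.

\begin{lemma}\label{lem:J}
The graphs $J_U$ and $G_{X\setminus U}$ have the same number of components.
\end{lemma}
\begin{proof}
Let a cluster stand for its own points. Let a cell $C$ stand for $U_C$, or for $\{p_C\}$ if $U_C=\emptyset$. Each of these sets is connected in $G_{X\setminus U}$, and the sets of adjacent vertices of $J_U$ lie in one component. So each component of $J_U$ determines a component of $G_{X\setminus U}$, and every component arises in this way.

To see that this map is injective, note that the cell of a point $u\in U$ is adjacent to the cluster of $u$. In particular, every component of $J_U$ contains a cluster. It now suffices to show that the clusters of the ends of any edge $pq$ of $G_{X\setminus U}$ are connected in $J_U$. If $p,q\notin U$, these clusters coincide. If $p\in U$ and $q\notin U$, both are adjacent to the cell of $p$. If $p,q\in U$, the cells of $p$ and $q$ are equal or adjacent.
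\end{proof}

A cluster is \emph{large} if it has two points at distance more than $2$, and \emph{small} otherwise. Small clusters may be numerous, but they interact only with nearby cells. The next lemma bounds the number of large clusters near any point. It is what frees the running time from $\alpha$.

\begin{lemma}\label{lem:area}
Let $z\in\mathbb{R}^2$, and let $m$ be the number of candidates within distance $6$ of $z$. At most $196\sqrt{m+1}$ large clusters have a point within distance $3$ of $z$.
\end{lemma}
\begin{proof}
Suppose there are $t$ such clusters. In each of them, pick a point $p$ within distance $3$ of $z$. As the cluster is large, it has a point at distance more than $1$ from $p$. Take a shortest path in $G_X$ from $p$ to the set of such points. This path is induced, and all its vertices are within distance $3$ of $p$. Its ends are more than $1$ apart, so the radii $\rho$ of its vertices sum to more than $1/2$.

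Let $V$ be the set of vertices of these $t$ paths. The points of $V$ are within distance $6$ of $z$, and their disks lie in the disk of radius $7$ around $z$. Disks from different clusters are disjoint, and no three disks of an induced path share a point. Comparing areas gives $\sum_{v\in V}\rho(v)^2\le2\cdot7^2=98$. Points outside $X$ have radius $1$, so $|V|\le m+98$. By the Cauchy--Schwarz inequality,
\[
\frac t2\le\sum_{v\in V}\rho(v)\le\sqrt{98\,(m+98)}\le98\sqrt{m+1}.\qedhere
\]
\end{proof}

\subsection{A Tree Decomposition of Small Weight}

We call the cells of $\cC$ and the large clusters \emph{objects}. A cell $C$ has weight $\omega(C)=\log_2(|X_C|+1)\ge1$, and a large cluster has weight $1$. Let $Q$ be the graph on the objects with the following edges. Distinct cells $C,C'$ are adjacent if $d(C,C')\le12$. A cell $C$ and a large cluster $L$ are adjacent if $L$ has a point within distance $2$ of $X_C$.

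For every $U$, each edge of $J_U$ between two objects is an edge of $Q$. The \emph{scope} of a small cluster $K$ is the set of cells $C\in\cC$ such that $X_C$ has a point within distance $2$ of $K$. It contains all neighbors of $K$ in $J_U$. It is a clique of $Q$, because any two of its cells contain points at distance at most $6$.

The graph $Q$ need not be planar, but it can be modelled by connected subgraphs of a planar graph.

\begin{lemma}\label{lem:planar}
One can compute in polynomial time a planar graph $\Gamma$ with positive integer vertex costs $w$, and a nonempty connected subgraph $\Gamma_o\subseteq\Gamma$ for each object $o$, such that:
\begin{enumerate}
\item if $o$ and $o'$ are adjacent in $Q$, then $\Gamma_o$ and $\Gamma_{o'}$ share a vertex;
\item for every $v\in V(\Gamma)$, the objects $o$ with $v\in V(\Gamma_o)$ have total weight $\Oh(w(v))$;
\item $\Phi(\Gamma)=\Oh(|X|)$.
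\end{enumerate}
\end{lemma}
\begin{proof}
Call a cell $D$ of the grid \emph{active} if $d(C,D)\le6$ for some $C\in\cC$. Let $\Omega$ be the union of the closed active cells. The \emph{drawing} of a large cluster $L$ is the union of the segments $pq$ over the edges $pq$ of $G_X[L]$. Each such segment is covered by the disks of its two ends, so the drawings of different clusters are disjoint. A \emph{piece} of $L$ is a connected component of what remains of its drawing after the interior of $\Omega$ is removed. By the choice of the grid, a piece meets the boundary of $\Omega$ in finitely many points, none of them a grid vertex.

\emph{The graph.} The vertices of $\Gamma$ are the active cells and the pieces. Two active cells are adjacent if they share a side. A piece is adjacent to every active cell that it touches. To see that $\Gamma$ is planar, subdivide the pieces at their crossings, so that they become disjoint connected plane graphs outside the interior of $\Omega$. Draw a segment from the center of each active cell to the centers of the active cells sharing a side with it, and to each point where a piece touches it. No crossings arise. Contracting each piece to a vertex and discarding parallel edges yields $\Gamma$.

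\emph{The subgraphs.} For $C\in\cC$, let $\Gamma_C$ be induced by the cells $D$ with $d(C,D)\le6$. For a large cluster $L$, consider the subgraph induced by the pieces of $L$ and the active cells that meet the drawing of $L$. It contains a cell, since $L$ has a point within distance $2$ of $X$. It is connected, since the drawing is connected and avoids grid vertices. Let $\Gamma_L$ be an inclusion-minimal subtree of it that contains all its cells, and delete the other pieces of $L$ from $\Gamma$. If we root $\Gamma_L$ at a cell, every piece has a child, and this child is a cell. So $\Gamma_L$ has fewer pieces than cells.

\emph{The costs.} Pieces have cost $1$. An active cell $D$ has cost $w(D)=\lceil\sqrt{m_D+1}\,\rceil$, where $m_D$ is the number of candidates within distance $6$ of its center.

We now check the three items. If $d(C,C')\le12$, then $\Gamma_C$ and $\Gamma_{C'}$ share a cell. If $L$ has a point within distance $2$ of $X_C$, then the cell of that point belongs to both $\Gamma_C$ and $\Gamma_L$. This proves the first item.

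A piece belongs to only one subgraph, that of its cluster. An active cell $D$ belongs to $\Gamma_C$ for at most $169$ cells $C$. Each such $C$ lies within distance $6$ of the center of $D$, so $\omega(C)\le\log_2(m_D+1)=\Oh(w(D))$. If $D$ belongs to $\Gamma_L$, then $L$ has a point within distance $1$ of $D$, and hence within distance $3$ of its center. By Lemma~\ref{lem:area}, there are $\Oh(w(D))$ such clusters. This proves the second item.

There are $\Oh(|X|)$ active cells, and each candidate is counted in $m_D$ for $\Oh(1)$ cells $D$. Thus $\sum_Dw(D)^2=\Oh(|X|)$. The number of pieces is at most the sum, over all large clusters $L$, of the number of cells in $\Gamma_L$. This sum is $\Oh(\sum_Dw(D))=\Oh(|X|)$, which proves the third item.
\end{proof}

Part (b) of the next lemma is needed only for the approximation scheme.

\begin{lemma}\label{lem:td}
One can compute in polynomial time
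\begin{enumerate}
\item[\emph{(a)}] a tree decomposition of $Q$ of weight $\Oh(\sqrt{|X|})$;
\item[\emph{(b)}] for any given $r\ge1$, a set $Z$ of $\Oh(|X|/\sqrt r)$ objects and a tree decomposition of $Q-Z$ of weight $\Oh(\sqrt r)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every subgraph $\Gamma'$ of $\Gamma$ has a tree decomposition whose bags cost $\Oh(\sqrt{\Phi(\Gamma')})$. Indeed, take a separator from Proposition~\ref{prop:sep} as the root bag, decompose the remaining components recursively, and add the separator to all their bags. Since $\Phi$ drops by a factor of $2/3$ at each level, the costs along a branch of the recursion are bounded by a geometric series.

For (a), take such a decomposition of $\Gamma$. Replace each bag by the set of objects $o$ for which $\Gamma_o$ meets the bag. Since each $\Gamma_o$ is connected, the first item of Lemma~\ref{lem:planar} shows that this is a tree decomposition of $Q$. The other two items bound its weight.

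For (b), repeatedly apply Proposition~\ref{prop:sep} to any component $\Gamma'$ with $\Phi(\Gamma')>r$ and delete the separator. Let $\Sigma$ be the set of all deleted vertices. Pay for the separator of $\Gamma'$ by charging $\Oh(w(v)^2/\sqrt{\Phi(\Gamma')})$ to each $v\in V(\Gamma')$. The values $\Phi(\Gamma')$ for which a fixed vertex $v$ is charged decrease geometrically and exceed $r$. So $v$ is charged $\Oh(w(v)^2/\sqrt r)$ in total, and $w(\Sigma)=\Oh(|X|/\sqrt r)$.

Let $Z$ be the set of objects $o$ for which $\Gamma_o$ meets $\Sigma$. Then $|Z|\le\omega(Z)=\Oh(w(\Sigma))$. Each component of $\Gamma-\Sigma$ has $\Phi\le r$, so $\Gamma-\Sigma$ has a tree decomposition whose bags cost $\Oh(\sqrt r)$. Transfer it to $Q-Z$ as in (a).
\end{proof}

\subsection{Dynamic Programming}

Let $Z$ be a nonempty set of objects, and suppose that a state, not necessarily light, is prescribed for each cell in $Z$. An \emph{assignment} $U$ extends these states by giving a light state to every other cell of $\cC$. Its \emph{cost} is $\sum_{C\in\cC\setminus Z}|U_C|$. It is \emph{valid} if every component of $J_U$ meets $Z$.

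\begin{lemma}\label{lem:dp}
Given $Z$, the prescribed states, and a tree decomposition of $Q-Z$ of weight $h$ with $n^{\Oh(1)}$ nodes, one can find a valid assignment of minimum cost, or report that there is none, in time $2^{\Oh(h)}\cdot n^{\Oh(1)}$.
\end{lemma}
\begin{proof}
Obtain $F_U$ from $J_U$ as follows. Turn the neighborhood of each small cluster into a clique, delete the small clusters, and identify all objects of $Z$ into one vertex $z$. Since clusters are pairwise nonadjacent, $U$ is valid if and only if no small cluster is isolated in $J_U$ and $F_U$ is connected.

An \emph{item} is an edge of $Q$ or a small cluster. The scope of an edge is its pair of ends. Every edge of $F_U$ is contributed by an item, and the contribution of an item depends only on the states of the cells in its scope. The same states determine whether a small cluster is isolated. The scope of an item, minus $Z$, is a clique of $Q-Z$ and so lies in some bag. Assign the item to one such node.

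Add $z$ to all bags. Root the decomposition, and duplicate bags so that each node has at most two children. For a node $t$, let $\beta_t$ be its bag and let $V_t$ be the union of the bags in its subtree. Then $|\beta_t|\le h+1$, and there are $2^{\Oh(h)}$ ways to give light states to the cells of $\beta_t$.

A \emph{partial assignment at $t$} gives light states to the cells of $V_t$, subject to two conditions:
\begin{itemize}
\item no small cluster assigned to the subtree of $t$ is isolated;
\item in the graph on $V_t$ formed by the items assigned to this subtree, every component meets $\beta_t$.
\end{itemize}
Its \emph{trace} is its restriction to $\beta_t$. Its \emph{partition} is the partition of $\beta_t$ induced by these components. Its cost is the total size of its states.

We store a family of partial assignments at each node, working from the leaves up. At $t$, consider all consistent combinations of a trace on $\beta_t$ with one stored member from each child, and keep those that are partial assignments. For each trace, apply Proposition~\ref{prop:rank} to the partitions and costs, and store only the partial assignments that it selects. Each node stores $2^{\Oh(h)}$ of them, which gives the running time.

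We prove the following by induction. \emph{For every valid $U$ and every node $t$, some member stored at $t$ has the same trace as $U$, and substituting it on $V_t$ gives a valid assignment of no larger cost.}

Apply the induction hypothesis to the children of $t$ one after the other. A substitution at a child changes no state in the bag of that child. So it changes nothing in $\beta_t$, and it does not disturb the substitution at the other child. The result is a valid assignment $U'$. Its restriction to $V_t$ is a partial assignment, because $F_{U'}$ is connected and $\beta_t$ is nonempty and separates $V_t$ from the remaining vertices. This restriction is one of the combinations considered at $t$.

The items outside the subtree of $t$ do not involve $V_t\setminus\beta_t$. Under $U'$ they form a graph on $\beta_t$ and the vertices outside $V_t$. Each component of this graph meets $\beta_t$, and the components induce a partition $\pi'$ of $\beta_t$. Substituting a partial assignment with the same trace gives a valid assignment exactly when its partition fits $\pi'$. Proposition~\ref{prop:rank} guarantees that one of no larger cost is stored. This completes the induction.

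At the root, return a cheapest stored member whose partition has a single block, if there is one.
\end{proof}

\begin{corollary}\label{cor:exact}
Given a tree decomposition of $Q$ of weight $h$ with $n^{\Oh(1)}$ nodes, one can find a largest solution inside $X$ in time $2^{\Oh(h)}\cdot n^{\Oh(1)}$.
\end{corollary}
\begin{proof}
Pick a cell $C\in\cC$ and let $Z=\{C\}$. As $\omega(C)\le h$, the cell has $2^{\Oh(h)}$ light states. Apply Lemma~\ref{lem:dp} to each of them, and take a valid $U$ of minimum total size. By Lemma~\ref{lem:J}, an assignment $U$ is valid exactly when $X\setminus U$ is a solution. By Lemma~\ref{lem:light}, the restriction to light states loses nothing.
\end{proof}

\noindent\textbf{Conclusion of the algorithm.}
On an instance $(P,A,\alpha,k)$ we proceed as follows.
\begin{enumerate}
\item If $G$ is disconnected, answer no.
\item Compute $S_0$ and $X$ by Theorem~\ref{thm:kernel}. If $|S_0|\ge k$, answer yes. Otherwise, if $X=\emptyset$, answer no.
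\item Compute the tree decomposition of Lemma~\ref{lem:td}(a), and use Corollary~\ref{cor:exact} to find a largest solution inside $X$. Answer yes if and only if it has size at least $k$.
\end{enumerate}
The answer is correct because $X$ contains a solution of size $\opt$. In the last step $|X|=\Oh(|S_0|)=\Oh(k)$, so the decomposition has weight $\Oh(\sqrt k)$. This proves Theorem~\ref{thm:main}.

\section{Approximation Scheme}\label{sec:eptas}

\begin{proof}[Proof of Theorem~\ref{thm:eptas}]
Compute $X$ by Theorem~\ref{thm:kernel}, so that $|X|=\Oh(\opt)$. We may assume that $X\neq\emptyset$. Apply Lemma~\ref{lem:td}(b) with $r=c/\eps^2$, where the absolute constant $c$ is large enough to ensure $163|Z|\le\eps\cdot\opt$. The decomposition of $Q-Z$ has weight $\Oh(1/\eps)$. If $Z=\emptyset$, Corollary~\ref{cor:exact} finds an optimal solution in the required time.

Otherwise, prescribe the state $X_C$ for each cell $C\in Z$, and let $X_Z$ be the union of these sets. Use Lemma~\ref{lem:dp} to find a cheapest valid assignment $U$. Let $S^*\subseteq X$ be a solution of size $\opt$. Then $S^*\setminus X_Z$ is a solution too. By Lemmas~\ref{lem:light} and~\ref{lem:J}, its complement in $X$ is a valid assignment, of cost at most $|X|-\opt$. Hence $U$ exists, and the set $S=X\setminus U$ satisfies
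\[
S\cap X_Z=\emptyset\qquad\text{and}\qquad|S|+|X_Z|\ge\opt .
\]

By Lemma~\ref{lem:J}, the graph $G_S$ has at most $|Z|$ components. While it is disconnected, pick an edge of $G$ between two of its components and remove the ends of that edge from $S$. This produces a solution after at most $2|Z|$ removals.

Now apply Lemma~\ref{lem:backbone}(b) to each cell $C\in Z$ in turn. This adds all points of $X_Z$ and removes at most $161$ points per cell. The final solution has size at least $\opt-163|Z|\ge(1-\eps)\opt$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

A 3-CNF formula has at most three literals per clause, and it is \emph{planar} if its variable--clause incidence graph is planar. We use two known results.

\begin{proposition}[\cite{Lichtenstein}]\label{prop:cross}
Given a 3-CNF formula of size $s$ and a drawing of its incidence graph with $x$ crossings, one can compute in polynomial time an equisatisfiable planar 3-CNF formula of size $\Oh(s+x)$. In particular, size $\Oh(s^2)$ can always be achieved.
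\end{proposition}

\begin{proposition}[\cite{LMS}]\label{prop:draw}
Given a planar graph of maximum degree at most $4$, one can compute in polynomial time a crossing-free drawing of polynomial area in which the vertices are integer points and the edges follow the lines of the integer grid.
\end{proposition}

The point of the reduction is that disks which cannot be shrunk do not count towards $k$, so long connections are free.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume that $\varphi$ has a clause, that every variable occurs, and that no variable occurs twice in one clause.

\medskip\noindent\textbf{From formulas to independent sets.}
This step is standard. Replace a variable with $d$ occurrences by a cycle of length $2d$ (an edge if $d=1$) whose vertices alternately represent its two literals. Give each occurrence its own pair of consecutive vertices, following the cyclic order of a planar embedding. Replace each clause by a clique with one vertex per literal. Join that vertex to the vertex representing the same literal in the pair of this occurrence.

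The resulting graph $H$ is planar, has maximum degree at most $3$, and has $\Oh(N)$ vertices. Let $k_0$ be the number of occurrences plus the number of clauses. An independent set of size $k_0$ must take one vertex of each clique and every second vertex of each cycle. Declaring the literals chosen on the cycles to be false, we see that such a set exists if and only if $\varphi$ is satisfiable.

Let $H'$ be obtained from a plane embedding of $H$ by subdividing every edge twice. This raises the independence number by exactly $|E(H)|$. Put $k=k_0+|E(H)|=\Oh(N)$.

\medskip\noindent\textbf{Switches and wires.}
We build a bipartite planar graph $F$. Its \emph{switches} are the vertices of $H'$. Its \emph{wires} are the edges and the faces of $H'$. Join each switch to its incident edges. Join each original vertex of $H$ to one incident face, and each subdivision vertex to the face or faces on its two sides. Every switch has degree at most $4$.

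\begin{claim}\label{cl:F}
For a set $S$ of switches, $F-S$ is connected if and only if $S$ is independent in $H'$.
\end{claim}
\begin{proof}
If $S$ contains both ends of an edge, then that edge is an isolated vertex of $F-S$. Suppose that $S$ is independent. On each edge of $H$, one of the two subdivision vertices survives and joins the faces on the two sides. As the dual of a plane graph is connected, all faces lie in one component of $F-S$. Every surviving switch is adjacent to a face, and every edge of $H'$ is adjacent to a surviving switch.
\end{proof}

Replace each wire of degree $d>4$ by a path on $d$ vertices, each inheriting one edge in the cyclic order. This preserves planarity and Claim~\ref{cl:F}, and makes the maximum degree at most $4$.

\medskip\noindent\textbf{Placing the disks.}
Draw $F$ by Proposition~\ref{prop:draw} and scale the drawing by $20$. Take all points of $(2\mathbb Z)^2$ that lie on it. Their unit disk graph is a subdivision of $F$ in which every edge has length exactly $2$.

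For each switch $v$, choose one incident edge. Use local coordinates in which $v=(0,0)$ and this edge leaves along the negative $x$-axis. Replace the two points $(-2,0)$ and $(-4,0)$ by the four points
\[
u=\left(-\tfrac45,0\right),\qquad a=\left(-\tfrac{12}5,\tfrac65\right),\qquad b=\left(-\tfrac{22}5,\tfrac65\right),\qquad c=\left(-\tfrac{12}5,-\tfrac65\right).
\]
Let $P$ be the resulting set. A direct check shows that the new points lie on exactly five edges of $G$. The edge $vu$ has length $4/5$. The edges $ua$, $ab$, $uc$ and the edge from $b$ to $(-6,0)$ have length exactly $2$. Thus $G$ is again a subdivision of $F$, with a pendant vertex $c$ attached to each point $u$.

Fix $\alpha\in[0,1)$. An edge of length $2$ disappears as soon as one of its ends is shrunk. Shrinking a point $u$ therefore isolates $c$. Shrinking any other point that is not a switch isolates that point. Hence every solution consists of switches.

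A shrunken switch $v$ keeps the edge $vu$, because $4/5\le1+\alpha$, and loses all its other edges. No two switches are adjacent in $F$, so each path of $G$ that subdivides an edge at $v$ stays attached at its other end. Consequently, for a set $S$ of switches, $G_S$ is connected if and only if $F-S$ is connected. By Claim~\ref{cl:F}, there is a solution of size at least $k$ if and only if $\varphi$ is satisfiable.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lower}]
By Proposition~\ref{prop:cross} and Theorem~\ref{thm:lower}, a 3-CNF formula of size $s$ reduces in polynomial time to an instance with $k=\Oh(s^2)$. This gives the first item. The statement about \textsc{Planar 3-SAT} is immediate from Theorem~\ref{thm:lower}. It remains to encode \textsc{Subset Sum} by a planar formula of size $\Oh(m^2)$.

Let $a_1,\dots,a_m$ be the integers. Choose $\ell=\Oh(m)$ so that their sum and the target have at most $\ell$ bits, and let $a_{ij}$ be the $j$th bit of $a_i$. Form an $m\times\ell$ array of boxes. On the top and bottom sides of box $(i,j)$, place variables $\sigma$ and $\sigma'$ for the $j$th bit of the partial sum before and after $a_i$ is considered. On its right and left sides, place the incoming and outgoing carries $\gamma$ and $\gamma'$, and two copies of a variable $x_i$ that selects $a_i$. Adjacent boxes share the variables on their common side.

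The box requires that its two copies of $x_i$ agree and that $\sigma+\gamma+x_ia_{ij}=\sigma'+2\gamma'$. Unit clauses set the initial sum and the initial carries to zero, and set the final sum to the target. The constraint of each box is a 3-CNF formula of constant size with private auxiliary variables, and it can be drawn inside the box with $\Oh(1)$ crossings. Proposition~\ref{prop:cross} now gives a planar formula of size $\Oh(m\ell)=\Oh(m^2)$ that is satisfiable if and only if some subset sums to the target.
\end{proof}

\section{Conclusion and Future Research}\label{sec:conclusion}

We showed that \SC\ can be solved in time $2^{\Oh(\sqrt k)}\cdot n^{\Oh(1)}$ for all target radii, and that it has a polynomial kernel and an efficient approximation scheme. SH certifies the exponent $1/2$. Optimality up to the constant in the exponent rests on the separate assumption that \textsc{Planar 3-SAT} or \textsc{Subset Sum} cannot be solved as fast as in Corollary~\ref{cor:lower}. Our constants are large, and we made no attempt to reduce them. Several questions remain.

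\begin{itemize}
\item \textbf{Arbitrary initial radii.} We allow arbitrary target radii, but the backbone relies on the initial radii being equal. Do Theorems~\ref{thm:main} and~\ref{thm:kernel} extend to general disk graphs?
\item \textbf{A geometric kernel.} Our compression has $\Oh(k)$ vertices, but the way back to disks passes through NP-completeness. Is there a kernel with $\Oh(k)$ disks?
\item \textbf{Costs.} Fomin et al.~\cite{FGISZ} also suggest a cost-optimization version of the problem. Our exchange arguments count disks, and they do not cover radii chosen from an interval at a cost.
\end{itemize}

\end{document}
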